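\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Sc}{\mathrm{Sc}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Scalar-mean rigidity without capillary hypersurfaces]{Scalar-mean rigidity theorem without capillary hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the scalar-mean rigidity theorem of Wang--Wang--Zhu that uses only closed $\mu$-bubbles. The boundary condition is absorbed into a weight on a collar, so neither capillary hypersurfaces nor their boundary regularity are needed. The proof works in dimensions two to seven, and it also gives the Lipschitz and Listing type versions of the theorem.
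\end{abstract}
\maketitle

\section{Introduction}

A lower bound on scalar curvature limits the size of a manifold, as measured by maps of nonzero degree to the sphere. The model result is Llarull's rigidity theorem for closed spin manifolds \cite{Llarull}. When there is a boundary, its mean curvature enters the comparison and the Euclidean ball becomes the model. For spin manifolds the resulting scalar-mean comparison follows from index theory (see \cite{Gromov,Lott,CHZ}).

Gromov proposed to remove the spin assumption by means of capillary $\mu$-bubbles \cite[Section 5.8.1]{Gromov}. Wang--Wang--Zhu carried this out and proved the following theorem for $n=2,3,4$ \cite[Theorem 1.2]{WWZ}.

\begin{theorem}\label{thm:main}
Suppose that $(M^n,g)$, $2\le n\le 7$, is a compact connected Riemannian manifold with $\Sc_g\ge0$ and $H_{\partial M}\ge n-1$. If $F\colon\partial M\to\sph^{n-1}$ is smooth and distance non-increasing, and $\deg(F)\neq0$, then
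\begin{enumerate}
\item $F$ is an isometry,
\item $F$ extends to an isometry from $(M,g)$ onto the unit ball $\D^n\subset\R^n$.
\end{enumerate}
\end{theorem}

Here $A=\nabla\nu$ and $H=\tr A$ are taken with respect to the outer unit normal $\nu$. We read $\deg(F)\ne0$ in the weakest sense: $F$ has nonzero degree on some orientable component of $\partial M$.

The proof in \cite{WWZ} is a dimension reduction along capillary hypersurfaces. It relies on the boundary regularity theorem of Chodosh--Edelen--Li \cite{CEL} and ends with the Shi--Tam inequality, hence with the positive mass theorem. Better regularity results later extended it to $n=5$ (see the account in \cite{Lu}), and Ko--Yao \cite{KoYao} treated convex domains in dimension four by capillary slicing. Recently Wang--Wang--Xie--Zhu \cite{WWXZ} proved the theorem in all dimensions, by combining capillary $\mu$-bubbles with a conformal blow-up of their singular sets. All of these arguments must construct a capillary minimizer, keep its contact angle away from $0$ and $\pi$, control its regularity at the boundary, and carry the boundary terms of the second variation through the induction.

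Our purpose is to show that these four steps can be dropped. We slice only along closed hypersurfaces, which may cross $\partial M$ freely in the double of $M$. The one tool from regularity theory is the classical interior theorem, and the positive mass theorem is not used.

The method also gives the other two rigidity theorems of \cite{WWZ}, with one proof for both. We write $\|\dd F\|$ for the operator norm.

\begin{theorem}\label{thm:lip}
Suppose that $(M^n,g)$, $2\le n\le7$, is compact and connected with $\Sc_g\ge0$, and that $F\colon\partial M\to\sph^{n-1}$ is a Lipschitz map with $\deg(F)\ne0$.
\begin{enumerate}
\item If $H_{\partial M}\ge n-1$ and $F$ is distance non-increasing, then $F$ extends to a smooth isometry $(M,g)\to\D^n$.
\item If $n\ge3$, $H_{\partial M}>0$, and $H_{\partial M}\ge(n-1)\|\dd F\|$ almost everywhere, then $F$ extends to a smooth isometry $(M,cg)\to\D^n$ for some constant $c>0$.
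\end{enumerate}
\end{theorem}

Part (2) is false for $n=2$, as the Gauss map of an ellipse shows (compare \cite{WWXZ}). Part (1) gives the sharp fill-in estimate. Let $\Rad(\partial M)$ be the supremum of the radii of the round spheres that receive a distance non-increasing map of nonzero degree from $\partial M$.

\begin{corollary}\label{cor:rad}
Suppose that $(M^n,g)$, $2\le n\le7$, is compact and connected, with $\Sc_g\ge0$ and connected orientable boundary. Then $\min H_{\partial M}\le(n-1)/\Rad(\partial M)$, with equality exactly for round Euclidean balls.
\end{corollary}

\subsection*{Remark on the dimension}
The bound $n\le7$ is used only in Theorem \ref{thm:reg} below. We do not recover the cases $n\ge8$ of \cite{WWXZ}. Our contribution is the proof rather than the range of dimensions.

\subsection*{Proof outlines}
As in \cite{WWZ}, we first exclude a strict inequality involving the trace norm $\|\dd F\|_\tr$, and then treat equality. We work with the weighted scalar curvature $\Sc_{g,w}=\Sc_g+2\Delta w-|\nabla w|^2$ of \cite{Perelman}.

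\begin{enumerate}
\item Let $f\colon M\to\R^n$ extend $F$, and let $\Lambda$ be large. We cut $n$ times by $\mu$-bubbles, with prescribing functions modelled on $\Lambda f_n,\dots,\Lambda f_1$. Since the degree is nonzero, a point of $M$ survives. At this point, up to a controlled error,
\[
\Sc_{g,w}+\Lambda^2|f|^2-2\Lambda\|\dd f\|_\tr\le0 .
\]
\item On a collar with outer normal coordinate $r$, take $f=\chi(r)F$ for a cutoff function $\chi$, and add $\Lambda\int\chi\,\dd r$ to the weight. The terms in $\Lambda^2\chi^2$ and $\Lambda\chi'$ cancel, and the remaining new term is $2\Lambda\chi\,(H-\partial_rw-\|\dd F\|_\tr)$. So the strict inequality is impossible.
\item One linear Neumann problem then shows that $g$ is Ricci flat and that $F$ is a local isometry. Reilly's formula identifies $M$ with the ball.
\end{enumerate}
The model for the first two steps is $\R^n$ with $f(x)=x$ and the Gaussian weight $w=\Lambda|x|^2/2$, where the expression in (1) vanishes identically.

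The slicing in (1) is the one in Gromov's proof of the cube inequality \cite[Sections 3.8 and 5.4]{Gromov}, with weights in the manner of Schoen--Yau \cite{SY}; see \cite{BiZhu,Bi} for recent weighted versions. Its spinorial counterpart is the Callias operator argument of \cite{WXY}. Weighted scalar-mean extremality is proved by capillary methods in \cite{WWXZ} and \cite[Theorem 3.1]{JiangWang}. Step (3) is a variant of the rigidity argument in \cite[Section 2.1]{WWXZ}, whose ingredients go back to \cite{Kazdan,Reilly} (see also \cite{Xia}). To our knowledge, the new points are the reduction (2) of the sharp boundary problem to the pointwise estimate (1), and the variation of the map in Section \ref{sec:lip}.

\subsection*{Organization of the article}
Sections \ref{sec:bubble}, \ref{sec:ext} and \ref{sec:main} carry out the three steps and prove Theorem \ref{thm:main}. Section \ref{sec:lip} proves Theorem \ref{thm:lip} and Corollary \ref{cor:rad}. Appendix \ref{app} contains the standard second variation computation.

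\section{Preparations on the weighted $\mu$-bubble}\label{sec:bubble}

In this section, we recall the closed $\mu$-bubble and then iterate it down to dimension zero. For a smooth function $w$ on a Riemannian manifold $(X,g)$, set
\[
\Sc_{g,w}=\Sc_g+2\Delta w-|\nabla w|^2 .
\]
This is zero when $\dim X=0$. The induced metric on a submanifold $Y$ is denoted by $g_Y$. The trace norm $\|T\|_\tr$ of a linear map between Euclidean spaces is the sum of its singular values. It is a norm, and $\sum_i\langle Tu_i,v_i\rangle\le\|T\|_\tr$ for all orthonormal families $\{u_i\}$ and $\{v_i\}$.

We use the classical interior regularity theorem in the following form. See \cite[Part III]{Maggi} for the theory, and \cite[Proposition 2.1]{Zhu} and \cite[Section 3]{CL} for this setting.

\begin{theorem}\label{thm:reg}
Let $w,h$ be smooth functions on a Riemannian manifold without boundary of dimension at most $7$. If a Caccioppoli set $\Omega$ minimizes $\int_{\partial^*\Omega}e^{-w}+\int_\Omega he^{-w}$ under compactly supported changes, then up to a null set it is a domain with smooth boundary.
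\end{theorem}

The next lemma is well known \cite{Gromov,Zhu,CL}, and we include its proof for completeness. The manifolds in it may be disconnected or empty.

\begin{lemma}\label{lem:bubble}
Suppose that $(X^k,g)$, $1\le k\le7$, is closed, $w,f\in C^\infty(X)$, and $\pm a$ are regular values of $f$, where $a>0$. Let $h=\phi\circ f$ on $\{|f|<a\}$, where $\phi$ is smooth on $(-a,a)$ and $\phi(t)\to\pm\infty$ as $t\to\pm a$. Then there are a compact domain $\Omega$ with smooth boundary $Y$ and outer unit normal $\nu$, and a function $\widetilde w\in C^\infty(Y)$, such that
\begin{enumerate}
\item $\{f\le-a\}\subset\Omega\subset\{f<a\}$ and $Y\subset\{|f|<a\}$;
\item $\Sc_{g_Y,\widetilde w}\ge\Sc_{g,w}+h^2-2\partial_\nu h$ on $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
The field $N=\nabla f/|\nabla f|$ is smooth near $\{|f|=a\}$. Hence there is $b\in(0,a)$ such that, on $\{b\le|f|<a\}$, the field $N$ is defined and
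\begin{equation}\label{eq:barrier}
\operatorname{sign}(f)\,he^{-w}>|\Div(e^{-w}N)| .
\end{equation}
Fix $b'\in(b,a)$. By compactness in $BV$, the functional
\[
\mathcal A(\Omega)=\int_{\partial^*\Omega}e^{-w}+\int_{\Omega\cap\{|f|<b'\}}he^{-w}
\]
has a minimizer $\Omega$ among Caccioppoli sets with $\{f\le-b'\}\subset\Omega\subset\{f\le b'\}$. Put $E=\Omega\cap\{f>b\}$. Since $|N|=1$ and $N$ is the outer normal of $\{f\le b\}$, the divergence theorem on $E$ gives
\[
\mathcal A(\Omega)-\mathcal A(\Omega\setminus E)\ge\int_E\big(\Div(e^{-w}N)+he^{-w}\big).
\]
By \eqref{eq:barrier} and minimality, $E$ is a null set. Replacing $(\Omega,f,h)$ by $(X\setminus\Omega,-f,-h)$ changes $\mathcal A$ by a constant, so $\{f<-b\}\setminus\Omega$ is also null. Thus $\partial^*\Omega\subset\{|f|\le b\}$, and Theorem \ref{thm:reg} applied in $\{|f|<b'\}$ gives (1). The boundary $Y$ is stationary and stable for $\mathcal A$, and this implies (2) by the computation in Appendix \ref{app}.
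\end{proof}

The following estimate assumes nothing about curvature. It will be important that $C_0$ does not depend on the weight.

\begin{proposition}\label{prop:point}
Suppose that $(M^n,g)$, $2\le n\le7$, is compact and oriented, and that the smooth map $f\colon M\to\R^n$ restricts to a map $\partial M\to\sph^{n-1}$ of nonzero total degree. Set $C_0=18n^2\max_M\|\dd f\|$. Then for every $w\in C^\infty(M)$ and every $\Lambda>C_0$, there is a point of $M$ at which
\begin{equation}\label{eq:point}
\Sc_{g,w}+\Lambda(\Lambda-C_0)\big(|f|^2+|f|^4\big)\le2\Lambda\|\dd f\|_\tr .
\end{equation}
\end{proposition}

\begin{proof}
\textbf{Step 1: slicing.} Let $X_n$ be the double of $M$. Extend $g$, $w_n:=w$ and $f=(f_1,\dots,f_n)$ smoothly to $X_n$ in any way. For $k=n,\dots,1$ in turn, use Sard's theorem to choose $c_k\in(2n,3n)$ such that $\pm\pi/(2c_k)$ are regular values of $f_k|_{X_k}$. Apply Lemma \ref{lem:bubble} to $(X_k,w_k,f_k)$ with
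\[
a=\frac{\pi}{2c_k}<\frac1n,\qquad h_k=\frac{\Lambda}{c_k}\tan(c_kf_k).
\]
We obtain a domain $\Omega_k\subset X_k$, its closed oriented boundary $X_{k-1}$ with outer normal $\nu_k$, and a weight $w_{k-1}$ on $X_{k-1}$. Note that $|f_i|<1/n$ on $X_k$ for all $i>k$.

\smallskip
\textbf{Step 2: $X_0$ meets $M$.} Choose a smooth function $\theta$ on $\R$ that equals $0$ on $(-\infty,-1/n]$ and $1$ on $[1/n,\infty)$. Put $\theta_i=\theta\circ f_i$ and $\alpha_k=\dd\theta_k\wedge\dots\wedge\dd\theta_1$, with $\alpha_0=1$. The cube $K=[-1/n,1/n]^n$ lies in the open unit ball, and $\alpha_n$ is the pullback by $f$ of a form of integral $\pm1$ supported in $K$. Hence
\[
\int_M\alpha_n=\pm\deg(f|_{\partial M})\ne0 .
\]
Consider the form $\theta_k\alpha_{k-1}$ on $\Omega_k$ and the form $(\theta_k-1)\alpha_{k-1}$ on $\overline{X_k\setminus\Omega_k}$. By Lemma \ref{lem:bubble}(1), both are supported in $f^{-1}(K)$, which is disjoint from $\partial M$. They therefore stay smooth when multiplied by the characteristic function of $M$. Applying Stokes' theorem to the two products and adding, we get
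\[
\int_{X_k\cap M}\alpha_k=\int_{X_{k-1}\cap M}\alpha_{k-1}.
\]
So the signed number of points of $X_0\cap M$ is nonzero. Fix $p\in X_0\cap M$.

\smallskip
\textbf{Step 3: the estimate at $p$.} We add the $n$ inequalities given by Lemma \ref{lem:bubble}(2). The weighted scalar curvature of $X_0$ is zero, so at $p$ we have
\begin{equation}\label{eq:sum}
0\ge\Sc_{g,w}+\sum_{k=1}^n\big(h_k^2-2\partial_{\nu_k}h_k\big).
\end{equation}
Now $\dd h_k=(\Lambda+c_k^2h_k^2/\Lambda)\,\dd f_k$ and $2c_k^2|\partial_{\nu_k}f_k|\le C_0$ at $p$. Moreover, $\tan^2s\ge s^2+\frac23s^4$ for $|s|<\pi/2$, so $h_k^2\ge\Lambda^2(f_k^2+nf_k^4)$. Therefore
\begin{align*}
h_k^2-2\partial_{\nu_k}h_k&\ge\Big(1-\frac{C_0}{\Lambda}\Big)h_k^2-2\Lambda\,\partial_{\nu_k}f_k\\
&\ge\Lambda(\Lambda-C_0)(f_k^2+nf_k^4)-2\Lambda\,\partial_{\nu_k}f_k .
\end{align*}
The vectors $\nu_1,\dots,\nu_n$ are orthonormal at $p$, so $\sum_k\partial_{\nu_k}f_k\le\|\dd f\|_\tr$. Also $n\sum_kf_k^4\ge|f|^4$. Substituting into \eqref{eq:sum} gives \eqref{eq:point}.
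\end{proof}

\section{Scalar-mean extremality}\label{sec:ext}

In this section, we absorb the boundary condition into the weight.

\begin{proposition}\label{prop:ext}
Suppose that $(M^n,g)$, $2\le n\le7$, is compact and connected, and that $F\colon\partial M\to\sph^{n-1}$ is smooth with $\deg(F)\ne0$. Then no $w\in C^\infty(M)$ satisfies
\begin{equation}\label{eq:strict}
\Sc_{g,w}>0\ \text{ on }M,\qquad H_{\partial M}-\partial_\nu w>\|\dd F\|_\tr\ \text{ on }\partial M .
\end{equation}
\end{proposition}

\begin{proof}
Suppose that $w$ satisfies \eqref{eq:strict}. An orientable boundary component lifts to the orientation cover, so we may assume that $M$ is oriented. We keep $F$ on one component where it has nonzero degree and make it constant on the others. Then \eqref{eq:strict} still holds, and the total degree is nonzero.

Let $r=-\operatorname{dist}(\cdot,\partial M)$, and extend $F$ to a normal collar $\partial M\times(-\rho,0]$ independently of $r$. We have $\Delta r=H_{\partial M}$ on $\partial M$. By continuity, for small $\rho,\delta>0$,
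\[
\Delta r-\partial_rw\ge\|\dd F\|_\tr+\delta\quad\text{on the collar.}
\]
Choose a smooth nondecreasing function $\chi(r)$ that vanishes near $-\rho$ and has $\chi(0)=1$. Set
\[
f=\chi(r)F,\qquad\psi=\int_{-\rho}^r\chi(s)\,\dd s,
\]
and extend $\chi$, $f$ and $\psi$ by zero to $M$. Then $|f|=|\nabla\psi|=\chi$. From $\dd f=\chi'\,\dd r\otimes F+\chi\,\dd F$ we get $\|\dd f\|_\tr\le\chi'+\chi\|\dd F\|_\tr$, and so
\[
\Delta\psi-\langle\nabla w,\nabla\psi\rangle=\chi'+\chi(\Delta r-\partial_rw)\ge\|\dd f\|_\tr+\delta\chi .
\]
Consequently, for every $\Lambda>0$ we have on all of $M$
\begin{align*}
\Sc_{g,w+\Lambda\psi}&=\Sc_{g,w}+2\Lambda\big(\Delta\psi-\langle\nabla w,\nabla\psi\rangle\big)-\Lambda^2|\nabla\psi|^2\\
&\ge\Sc_{g,w}+2\Lambda\|\dd f\|_\tr+2\Lambda\delta\chi-\Lambda^2\chi^2 .
\end{align*}
Apply Proposition \ref{prop:point} to $f$ and the weight $w+\Lambda\psi$, with $\Lambda=C_0+C_0^3/(4\delta^2)$. It gives a point at which
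\[
\Sc_{g,w}+\Lambda\chi\Big(2\delta-C_0\chi+(\Lambda-C_0)\chi^3\Big)\le0 .
\]
The bracket is nonnegative. This is clear if $C_0\chi\le2\delta$, and otherwise $(\Lambda-C_0)\chi^2\ge C_0$. Hence $\Sc_{g,w}\le0$ at this point, contrary to \eqref{eq:strict}.
\end{proof}

\section{The proof of the main theorem}\label{sec:main}

In this section, we deduce Theorem \ref{thm:main} from Proposition \ref{prop:ext}. We write $\gamma=g_{\partial M}$ and $H=H_{\partial M}$.

\subsection{The Ricci flat case}
Reilly's formula \cite{Reilly} states that, for $u\in C^\infty(M)$,
\begin{multline*}
\int_M\big((\Delta u)^2-|\nabla^2u|^2-\Ric(\nabla u,\nabla u)\big)\\
=\int_{\partial M}\big(2\,\partial_\nu u\,\Delta_\gamma u+H(\partial_\nu u)^2+A(\nabla^\gamma u,\nabla^\gamma u)\big).
\end{multline*}
We apply it as in \cite{Xia} and \cite[Section 2.1]{WWXZ}.

\begin{lemma}\label{lem:ball}
Suppose that $(M^n,g)$, $n\ge2$, is compact and connected, with $\Ric_g=0$ and $H=n-1$. Then every smooth local isometry $F\colon\partial M\to\sph^{n-1}$ extends to an isometry $M\to\D^n$.
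\end{lemma}

\begin{proof}
The Gauss equation reads $(n-1)(n-2)=H^2-|A|^2$. Thus $|A|^2=n-1$, and $|A-\gamma|^2=|A|^2-2H+n-1=0$. Let $U\colon M\to\R^n$ be the harmonic extension of $F$. We have $\Delta_\gamma F=-(n-1)F$ and $\sum_i|\nabla^\gamma F_i|^2=n-1$. Summing Reilly's formula over the components of $U$ therefore gives
\[
-\int_M|\nabla^2U|^2=(n-1)\int_{\partial M}|\partial_\nu U-F|^2 .
\]
Hence $\nabla^2U=0$ and $\partial_\nu U=F$. The tensor $U^*g_{\R^n}$ is then parallel and equals $g$ along $\partial M$, so $U$ is a local isometry. Since $\Delta|U|^2=2n>0$, we have $|U|<1$ in the interior. Thus $U\colon M\to\D^n$ is a local diffeomorphism of compact manifolds with boundary, hence a covering. It is an isometry because $\D^n$ is simply connected.
\end{proof}

\subsection{Scalar-mean rigidity}
Recall that the derivative of the scalar curvature of $g+t\tau$ at $t=0$ is
\begin{equation}\label{eq:dSc}
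\Sc'=\Div(\Div\tau-\dd\,\tr\,\tau)-\langle\Ric_g,\tau\rangle .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The function $B=H-\|\dd F\|_\tr$ is continuous and nonnegative. We claim that $\Ric_g=0$ and $B=0$. If not, there are smooth functions $\eta\ge0$ on $M$, vanishing near $\partial M$, and $0\le\beta\le B$ on $\partial M$, such that
\[
\varepsilon:=\frac{\int_M\eta|\Ric_g|^2+2\int_{\partial M}\beta}{\vol(M)+2\vol(\partial M)}>0 .
\]
Let $g_t=g-t\eta\Ric_g$. By \eqref{eq:dSc}, $\int_M\Sc'=\int_M\eta|\Ric_g|^2$. So the definition of $\varepsilon$ is exactly the solvability condition for the Neumann problem
\[
2\Delta v=\varepsilon-\Sc'\ \text{ in }M,\qquad\partial_\nu v=\beta-\varepsilon\ \text{ on }\partial M .
\]
Let $v$ be a solution. For small $t>0$ we have
\[
\Sc_{g_t,tv}=\Sc_g+t\varepsilon+O(t^2)>0,\qquad
H-t\,\partial_\nu v-\|\dd F\|_\tr=B-t\beta+t\varepsilon>0 .
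\]
Since $g_t=g$ near $\partial M$, this contradicts Proposition \ref{prop:ext} for $g_t$, and the claim follows.

Now $\|\dd F\|_\tr=H\ge n-1$, while each of the $n-1$ singular values of $\dd F$ is at most $1$. Hence $F$ is a local isometry and $H=n-1$. Lemma \ref{lem:ball} completes the proof.
\end{proof}

\section{Lipschitz and Listing type scalar-mean rigidity}\label{sec:lip}

In this section, we prove Theorem \ref{thm:lip}. We vary the metric as in \cite[Section 2.1]{WWXZ}, and we also vary the map. The second variation shows that $F$ solves an elliptic equation and is therefore smooth. This replaces the oriented trace function of \cite{WWZ} and the appeal there to \cite{CHS}. For a different use of harmonic maps in Lipschitz rigidity, see \cite{LeeTam}.

For a metric $g$ and a Lipschitz map $F$, set $B_{g,F}=H-\|\dd F\|_\tr\in L^\infty(\partial M)$ and
\[
Q_{g,F}(u)=\int_M\big(4|\nabla u|^2+\Sc_gu^2\big)+2\int_{\partial M}B_{g,F}\,u^2,\qquad u\in W^{1,2}(M).
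\]

\begin{lemma}\label{lem:spec}
Suppose that $(M^n,g)$, $2\le n\le7$, is compact and connected, and that $F\colon\partial M\to\sph^{n-1}$ is Lipschitz with $\deg(F)\ne0$. Then $Q_{g,F}(u)\le0$ for some $u\ne0$.
\end{lemma}

\begin{proof}
Otherwise $Q_{g,F}$ is coercive on $W^{1,2}(M)$, because its lower order terms are compact. By mollifying $F$ and projecting to the sphere, we find smooth maps $F_j$ homotopic to $F$ that converge to $F$ in $W^{1,p}$ for every $p<\infty$. Choose smooth functions $\beta_j$ with $B_{g,F_j}-1/j<\beta_j<B_{g,F_j}$. Then $\beta_j\to B_{g,F}$ in $L^p$ for every $p<\infty$.

The trace map $W^{1,2}(M)\to L^s(\partial M)$ is bounded for some $s>2$. So for large $j$ the form stays coercive when $B_{g,F}$ is replaced by $\beta_j$. Its first eigenfunction $u$ is smooth and positive on $M$, and satisfies
\[
-4\Delta u+\Sc_gu=\lambda u,\qquad2\,\partial_\nu u+\beta_ju=0,\qquad\lambda>0 .
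\]
Then $w=-2\log u$ has $\Sc_{g,w}=\lambda>0$ and $H-\partial_\nu w=H-\beta_j>\|\dd F_j\|_\tr$. This contradicts Proposition \ref{prop:ext}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lip}]
In both cases $H>0$ and $H\ge(n-1)\|\dd F\|\ge\|\dd F\|_\tr$ almost everywhere. So the function $u$ in Lemma \ref{lem:spec} is constant, $\Sc_g=0$, and $B_{g,F}=0$. The same holds if $F$ is made constant outside one component of nonzero degree. Since $H>0$, it follows that $\partial M$ is connected. Moreover, almost everywhere, all singular values of $\dd F$ equal the smooth positive function $\kappa=H/(n-1)$. In case (1) this forces $\kappa=1$.

For a smooth symmetric $2$-tensor $\tau$ on $M$ and a smooth map $\xi\colon\partial M\to\R^n$, set
\[
g_t=g+t\tau,\qquad F_t=\frac{F+t\xi}{|F+t\xi|}.
\]
The trace norm is a smooth function of the metric and the linear map as long as the latter is injective. Hence $\Sc_{g_t}=t\,\Sc'+O(t^2)$ and $B_{g_t,F_t}=tB'+O(t^2)$ in $L^\infty$. Using $F^*g_{\sph^{n-1}}=\kappa^2\gamma$ and $\partial_tF_t|_{t=0}=\xi-\langle\xi,F\rangle F$, we find
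\[
B'=H'+\frac\kappa2\,\tr_\gamma\tau-\kappa^{-1}\langle\dd F,\dd\xi\rangle+(n-1)\kappa\langle F,\xi\rangle .
\]
The derivative $H'$ of the mean curvature is given by the standard formula
\[
2H'=-(\Div\tau-\dd\,\tr\,\tau)(\nu)-\Div_\gamma\big(\tau(\nu,\cdot)|_{T\partial M}\big)-\langle A,\tau\rangle_\gamma .
\]

By Lemma \ref{lem:spec}, there are functions $u_t$ with $\|u_t\|_{W^{1,2}}=1$ and $Q_{g_t,F_t}(u_t)\le0$. Then $\int_M|\nabla u_t|^2=O(t)$, so along a sequence $t\downarrow0$ they converge in $W^{1,2}$ to a nonzero constant. Dropping the gradient term from $Q_{g_t,F_t}(u_t)$ and dividing by $t$, we obtain in the limit $\int_M\Sc'+2\int_{\partial M}B'\le0$. This expression is linear in $(\tau,\xi)$, so it vanishes. By \eqref{eq:dSc} and the formulas above, this says that
\[
\int_M\langle\Ric_g,\tau\rangle+\int_{\partial M}\langle A-\kappa\gamma,\tau\rangle_\gamma
+2\int_{\partial M}\big(\kappa^{-1}\langle\dd F,\dd\xi\rangle-(n-1)\kappa\langle F,\xi\rangle\big)=0
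\]
for all $\tau$ and $\xi$.

Taking $\xi=0$ gives $\Ric_g=0$ and $A=\kappa\gamma$. The Codazzi equation $\Div_\gamma A=\dd H$ then gives $(n-2)\,\dd\kappa=0$, so $\kappa$ is constant in case (2) as well. Replacing $g$ by $\kappa^2g$, we may assume that $\kappa=1$. Taking $\tau=0$ now gives $\Delta_\gamma F=-(n-1)F$ weakly. Hence $F$ is smooth. It is a local isometry, and Lemma \ref{lem:ball} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rad}]
Rescale so that $\Rad(\partial M)=1$. The Arzel\`a--Ascoli theorem gives a distance non-increasing map $\partial M\to\sph^{n-1}$ of nonzero degree. If $\min H\ge n-1$, then $M$ is the unit ball by Theorem \ref{thm:lip}(1), and so $\min H=n-1$. Conversely, round balls give equality, since $\Rad(\sph^{n-1})=1$ by comparison of volumes.
\end{proof}

\appendix

\section{Variation of the weighted $\mu$-bubble}\label{app}

In this appendix, we verify Lemma \ref{lem:bubble}(2). Under a variation of $Y$ with velocity $\varphi\nu$, the derivative of $\mathcal A$ is $\int_Y(H_Y-\partial_\nu w+h)\varphi\,e^{-w}$. Hence
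\begin{equation}\label{eq:first}
H_Y-\partial_\nu w=-h .
\end{equation}
The derivatives of $H_Y$ and $\nu$ are $-\Delta_Y\varphi-(\Ric_g(\nu,\nu)+|A_Y|^2)\varphi$ and $-\nabla^Y\varphi$. So the second variation is $\int_Y\varphi\,L\varphi\,e^{-w}$, where
\begin{gather*}
L\varphi=-\Delta_Y\varphi+\langle\nabla^Yw,\nabla^Y\varphi\rangle-q\varphi,\\
q=\Ric_g(\nu,\nu)+|A_Y|^2+\nabla^2w(\nu,\nu)-\partial_\nu h .
\end{gather*}
The operator $L$ is self-adjoint for the weight $e^{-w}$, and it is nonnegative by stability. Taking a first eigenfunction on each component of $Y$, we get $u>0$ with $Lu\ge0$. Set $\widetilde w=w-\log u$. Then
\begin{equation}\label{eq:newweight}
\Sc_{g_Y,\widetilde w}=\Sc_{g_Y,w}+2q+\frac{2Lu}{u}+|\nabla^Y\log u|^2\ge\Sc_{g_Y,w}+2q .
\end{equation}
Along $Y$ we have the identities
\begin{align*}
\Sc_{g_Y}&=\Sc_g-2\Ric_g(\nu,\nu)+H_Y^2-|A_Y|^2,\\
\Delta_Yw&=\Delta w-\nabla^2w(\nu,\nu)-H_Y\,\partial_\nu w,\\
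|\nabla^Yw|^2&=|\nabla w|^2-(\partial_\nu w)^2 .
\end{align*}
Together they give
\[
\Sc_{g_Y,w}+2q=\Sc_{g,w}+(H_Y-\partial_\nu w)^2+|A_Y|^2-2\partial_\nu h .
\]
With \eqref{eq:first} and \eqref{eq:newweight}, this proves Lemma \ref{lem:bubble}(2).

The computation includes the case $k=1$, where $Y$ is a finite set. In the arc length parameter along $\nu$, the first and second variations then read $w'=h$ and $w''\le h'$, so that $\Sc_{g,w}+h^2-2h'=2(w''-h')\le0$.

\end{document}
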